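\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[The inverse problem for Hermite windows]{The Inverse Problem for Localization Operators with Hermite Windows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the Gaussian window, a simply connected time-frequency localization domain is known to be a disc as soon as one eigenfunction of its localization operator is a Hermite function. In 2018, Abreu and Speckbacher asked whether this remains true when the window is a Hermite function $h_r$. We show that it fails for every $r\geq1$ and every Hermite eigenfunction, even among convex domains with analytic boundary. We then prove the sharp substitute: if any \emph{two} Hermite functions are eigenfunctions, then a domain bounded by a rectifiable Jordan curve is a disc. We also answer a companion question of the same authors, by showing that the windows with a local reproducing formula on all discs are exactly the time-frequency shifts of multiples of Hermite functions.
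\end{abstract}

\maketitle

\section{Introduction}
\begin{center}\begin{it}
Just the place for a Snark! I have said it twice:\\
That alone should encourage the crew.\end{it}\\
\begin{scriptsize}(Lewis Carroll)\\[.5cm]\end{scriptsize}\end{center}

A filter acting in the time-frequency plane is specified by the \emph{region} which it lets pass and by the \emph{window} through which it looks at the signal. When the region is unknown, one can send test pulses through the filter and record those which come back undistorted, that is, its eigenfunctions. How many pulses does it take to certify that the region is a disc? For the Gaussian window one is enough. We will see that all other Hermite windows have to \emph{say it twice}.

We first fix the notation. For $z=(x,\xi)\in\R^2$, identified with $x+i\xi$, let $\pi(z)g(s)=g(s-x)e^{2\pi i\xi s}$. The \emph{short-time Fourier transform} of $f\in L^2(\R)$ with window $g\in L^2(\R)$ is $\mathcal V_gf(z)=\langle f,\pi(z)g\rangle$, and the \emph{localization operator} of a bounded measurable set $\Omega\subset\R^2$ is
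\[
H^g_\Omega f=\int_\Omega \mathcal V_gf(z)\,\pi(z)g\,dA(z),
\]
where $dA$ is Lebesgue measure. The Hermite functions
\[
h_r(s)=\frac{2^{1/4}}{\sqrt{r!}}\Big(\frac{-1}{2\sqrt\pi}\Big)^re^{\pi s^2}\frac{d^r}{ds^r}e^{-2\pi s^2},\qquad r\geq0,
\]
form an orthonormal basis of $L^2(\R)$, and we write $H^r_\Omega$ for $H^{h_r}_\Omega$. This operator is unitarily equivalent to a Toeplitz operator on a true polyanalytic Fock space, or, in the language of physics, on the $r$-th Landau level.

Daubechies \cite{Da} proved that the Hermite functions diagonalize $H^0_\Omega$ when $\Omega$ is a disc centered at $0$. Abreu, Gr\"ochenig and Romero \cite[Proposition 4.1]{AGR} extended this to every $H^r_\Omega$, and Svela \cite{Sv} treated higher dimensions and mixed states. The converse for the Gaussian window is due to Abreu and D\"orfler \cite{AD}: if $\Omega$ is simply connected and one Hermite function is an eigenfunction of $H^0_\Omega$, then $\Omega$ is a disc. Ramos \cite{Ra} recently gave new proofs of this result and showed that it fails for doubly connected domains. To our knowledge, no such converse was known for $r\geq1$, and Abreu and Speckbacher posed the following problem \cite[Section 7, (2)]{AS}.

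\begin{itemize}
\item Suppose that $\Omega$ is simply connected and that $h_j$ is an eigenfunction of $H^r_\Omega$. Must $\Omega$ be a disc centered at the origin?
\end{itemize}

The answer is negative in every case except the Gaussian one.

\begin{theorem}\label{Th:one}
Let $r\geq1$ and $j\geq0$. There is a continuous family $\Omega_\varepsilon$, $|\varepsilon|<\varepsilon_0$, of bounded convex domains with real-analytic boundary, such that $h_j$ is an eigenfunction of every $H^r_{\Omega_\varepsilon}$, while $\Omega_\varepsilon$ is a disc only for $\varepsilon=0$.
\end{theorem}

Our main result is that a second eigenfunction, whichever it is, restores rigidity.

\begin{theorem}\label{Th:two}
Let $r\geq1$ and let $\Omega$ be the interior of a rectifiable Jordan curve. If two different Hermite functions are eigenfunctions of $H^r_\Omega$, then $\Omega$ is a disc centered at $0$.
\end{theorem}

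Let us comment on these statements. In Theorem~\ref{Th:two} the domain need not be close to a disc, nothing is assumed about the eigenvalues, and the number of eigenfunctions does not grow with $r$. By Theorem~\ref{Th:one} this number is optimal. Holes must be excluded, since the Hermite functions also diagonalize the operator of a centered annulus. For the identification of a filter, the two results say that one Hermite pulse can produce a false positive and that two pulses cannot.

We will also solve an inverse problem in which the unknown is the window. Hermite windows satisfy a local reproducing formula on every disc, and the first question in \cite[Section 7]{AS} asks whether other windows do. In Theorem~\ref{Th:window} we show that, up to time-frequency shifts and constant factors, there are no others.

Our methods come from complex analysis. As in \cite{AD}, where the idea is traced to Zalcman \cite{Za}, we convert the eigenvalue equation into moment conditions, and these into an identity for Cauchy transforms outside $\Omega$. For $r=0$, the second proof in \cite{Ra} then produces a holomorphic function whose boundary values are a monotone function of $|z|$. For $r\geq1$ one obtains instead a nonlinear differential equation of order $r$ for the holomorphic extension of $|z|^2$ from the boundary, that is, for $z$ times the Schwarz function \cite{Sh}. The heart of the proof is that a common solution of two such equations has no singularities. Theorem~\ref{Th:one} is obtained by bifurcation from a disc, a device familiar from the theory of vortex patches \cite{Bu}. Here we use a conformal parametrization in a Wiener algebra, as is done in \cite{Ra} following Cherednichenko.

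The paper is divided as follows. Section~\ref{Se:moments} contains the complex analysis: a continuation theorem in Section~\ref{Se:cont}, and the study of domains with vanishing moments in Sections~\ref{Se:two} and~\ref{Se:one}. Theorems~\ref{Th:one} and~\ref{Th:two} are deduced in Section~\ref{Se:Hermite}, and Section~\ref{Se:window} deals with local reproducing formulas.

\section{Laguerre moments and analytic continuation}\label{Se:moments}

In this section $r\geq1$ is fixed, $\vartheta=z\,d/dz$, and $\mathcal A(U)$ denotes the space of functions which are holomorphic in $U$ and continuous on $\overline U$.

\subsection{The Laguerre moments}

For integers $\nu\geq0$, put
\[
c_\nu(t)=(-1)^rr!\,L_r^{\nu-r}(t)=\sum_{i=0}^r(-1)^i\binom ri\,\nu(\nu-1)\cdots(\nu-i+1)\,t^{r-i},
\]
where $L_r^\alpha$ is the Laguerre polynomial, and let $p_\nu(t)=t^{\nu-r}c_\nu(t)$. Then $p_\nu$ is a monic polynomial of degree $\nu$. It vanishes at $0$ only if $\nu>r$, and then to order $\nu-r$. For $\nu\geq r$ the roots of $c_\nu$ are simple and positive \cite[Chapters 5 and 6]{Sz}, and their sum is $r\nu$. We associate with a bounded domain $\Omega$ the moments
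\begin{equation}\label{eq:mu}
\mu^\nu_n(\Omega)=\frac1\pi\int_\Omega z^n\,c_{\nu+n}(|z|^2)\,p_\nu(|z|^2)\,e^{-|z|^2}\,dA(z),\qquad n\geq0.
\end{equation}
Since $c_\nu p_\nu=t^{\nu-r}c_\nu^2$, we have $\mu_0^\nu(\Omega)>0$.

The expression $c_{\nu+n}(t)$ is also a polynomial in $n$, and we write
\begin{equation}\label{eq:q}
c_{\nu+n}(t)=\sum_{l=0}^r(-n)^{r-l}q^\nu_l(t),\qquad q^\nu_0=1,\quad q^\nu_r=c_\nu,\quad\deg q^\nu_l\leq l.
\end{equation}
Finally, we introduce the entire functions
\begin{equation}\label{eq:A}
A^\nu_l(t)=\int_t^{+\infty}q^\nu_l(\tau)p_\nu(\tau)e^{-\tau}\,d\tau=Q^\nu_l(t)e^{-t}.
\end{equation}
Here $Q^\nu_l$ is a real polynomial of degree at most $\nu+l$, and $Q^\nu_0$ is monic of degree $\nu$. Note that $(A_l^\nu)'=q_l^\nu\,(A_0^\nu)'$.

The first lemma separates two indices at the points where both $A_0^j$ and $A_0^k$ are critical.

\begin{lemma}\label{Le:roots}
Let $j<k$.
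\begin{itemize}
\item[(a)] If $t_0\neq0$ is a common root of $p_j$ and $p_k$, then it is a simple root of both, and $(p_k/p_j)'(t_0)\neq0$.
\item[(b)] Let $r<j$. For $\nu=j,k$, the function $y_\nu=A^\nu_0-A^\nu_0(0)$ vanishes at $0$ to order $d_\nu=\nu-r+1$. The quotient $R=y_k^{d_j}/y_j^{d_k}$ is holomorphic at $0$, with $R(0)\neq0$ and $R'(0)\neq0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Laguerre's equation $tc_\nu''+(\nu-r+1-t)c_\nu'+rc_\nu=0$ shows that a root $t_0\neq0$ is simple and that
\[
\frac{p_\nu''(t_0)}{p_\nu'(t_0)}=\frac{t_0+\nu-r-1}{t_0}.
\]
Hence the logarithmic derivative of $p_k/p_j$ at $t_0$ equals $(k-j)/(2t_0)$.

(b) Let $d=d_\nu$. Up to nonzero constant factors, $p_\nu(t)e^{-t}$ equals $t^{d-1}\big(1-(1+r/d)t+\dots\big)$, and $y_\nu(t)$ equals $t^d\big(1-\frac{d+r}{d+1}\,t+\dots\big)$. Therefore $R$ is holomorphic and nonzero at $0$, and
\[
\frac{R'(0)}{R(0)}=d_jd_k\Big(\frac{d_j+r}{d_j(d_j+1)}-\frac{d_k+r}{d_k(d_k+1)}\Big).
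\]
This is positive, because $\frac{d+r}{d(d+1)}=\frac1{d+1}+\frac r{d(d+1)}$ is strictly decreasing in $d$.
\end{proof}

\subsection{Common solutions of two equations}\label{Se:cont}

We will solve integral equations in two kinds of small neighbourhoods $U$ of a point $w_0$, each with a distinguished arc $\gamma\subset\overline U$ containing $w_0$.
\begin{itemize}
\item[(I)] $U$ is a disc centered at $w_0$, and $\gamma$ is a closed radius.
\item[(B)] $w_0$ lies on a rectifiable Jordan curve, $U$ is a one-sided neighbourhood of $w_0$, and $\gamma$ is the part of the curve contained in $\overline U$.
\end{itemize}
By a one-sided neighbourhood we mean the image of a polar rectangle $\{\rho<|\zeta|<1,\ |\arg\zeta-\theta_0|<\delta\}$ under a Riemann map $\psi$ onto one side of the curve. We also allow a local holomorphic change of the variable. Recall that $\psi'$ belongs to the Hardy space $H^1$, so that the Taylor coefficients of $\psi$ are absolutely summable by Hardy's inequality \cite[Chapter 3]{Du}. (For the unbounded side, first apply an inversion.) Thus the images of the radial segments $\rho\leq|\zeta|\leq1$ have lengths tending uniformly to $0$ as $\rho\to1$.

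In both situations, therefore, all points of $\overline U$ can be joined to $w_0$ within $\overline U$ by uniformly short paths. The operator $If(w)=\int_{w_0}^wf$ acts on $\mathcal A(U)$ and on $C(\gamma)$, it commutes with restriction to $\gamma$, and both of its norms tend to $0$ as $U$ shrinks to $w_0$. Moreover, a function in $\mathcal A(U)$ is determined by its values on $\gamma$.

Consider now a system
\begin{equation}\label{eq:contr}
\mathbf y=\mathbf M-\sum_{l=1}^rI^l\big[\Phi_l(\mathbf y)\big],
\end{equation}
where $\mathbf M$ has components in $\mathcal A(U)$ and the maps $\Phi_l$ are holomorphic near $\mathbf M(w_0)$. For small $U$, the right-hand side is a contraction of a fixed small ball about the constant $\mathbf M(w_0)$, both in $\mathcal A(U)$ and in $C(\gamma)$. Consequently, \emph{after shrinking $U$, any continuous solution of \eqref{eq:contr} on $\gamma$ extends to a solution with components in $\mathcal A(U)$.} In situation (I) with $w_0=0$, the same is true if, in each component, $I^l$ is replaced by $w^{-a}I^lw^a$ with an integer $a\geq0$.

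We also need the following observation.

\begin{lemma}\label{Le:asym}
In situation (I), with $w_0=0$, let $y$ be bounded and continuous on $\gamma\setminus\{0\}$, and suppose that
\[
y+\sum_{l=1}^rI^l[\beta_ly]=M,
\]
where the $\beta_l$ are integrable on $\gamma$ and $M$ is holomorphic near $0$. If $M\equiv0$, then $y$ vanishes near $0$. Otherwise $y(w)/M(w)\to1$ as $w\to0$ on $\gamma$.
\end{lemma}

\begin{proof}
Let $y^*(w)$ be the supremum of $|y|$ on the segment $(0,w]$. On this segment the sum is bounded by $o(1)\,y^*(w)$. Hence $y^*(w)\leq2\sup_{[0,w]}|M|=O(|M(w)|)$ for small $w$, and so $y-M=o(1)\,|M|$.
\end{proof}

\begin{lemma}\label{Le:local}
Let $j<k$, and let $t\in C(\gamma)$ satisfy
\begin{equation}\label{eq:int}
\sum_{l=0}^rI^l\big[A^\nu_l(t)\big]=M^\nu\quad\text{on }\gamma,\qquad\nu=j,k,
\end{equation}
with $M^\nu\in\mathcal A(U)$. In situation (B), assume that $t(w_0)\neq0$. Then, after shrinking $U$, the function $t$ extends to an element of $\mathcal A(U)$.
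\end{lemma}

\begin{proof}
Let $t_0=t(w_0)$. There are three cases.

\emph{Case 1: $p_\nu(t_0)\neq0$ for $\nu=j$ or $\nu=k$.} Then $A^\nu_0$ is invertible near $t_0$, and the corresponding equation \eqref{eq:int} has the form \eqref{eq:contr} in the unknown $A_0^\nu(t)$.

\emph{Case 2: $t_0\neq0$ is a common root of $p_j$ and $p_k$.} We use Lemma~\ref{Le:roots}(a). Choose a local coordinate $v$ at $t_0$ with $A^j_0-A^j_0(t_0)=v^2$. Since $dA_0^k/dA_0^j=p_k/p_j$ has nonzero derivative, we have
\[
A^k_0=E_0(v^2)+v^3E_1(v^2),\qquad E_1(0)\neq0,
\]
with $E_0,E_1$ holomorphic. Thus $v^2=X(\mathbf y)$ and $v^3=Y(\mathbf y)$, where $\mathbf y=(A_0^j,A_0^k)$ and $X,Y$ are holomorphic functions of two variables. Every $A^\nu_l$ has vanishing derivative at $t_0$. It is therefore a holomorphic function of $(v^2,v^3)$, and hence of $\mathbf y$.

The two equations \eqref{eq:int} now form a system \eqref{eq:contr}, so $\mathbf y$ extends to $\overline U$. The identity $Y(\mathbf y)^2=X(\mathbf y)^3$ holds on $\gamma$ and therefore on $\overline U$. Put $v=Y(\mathbf y)/X(\mathbf y)$, with $v=0$ where $X(\mathbf y)=0$. Then $v^2=X(\mathbf y)$, so $v\in\mathcal A(U)$, and $v$ gives the extension of $t$.

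\emph{Case 3: $t_0=0$ and $r<j$.} We are in situation (I), and we may take $w_0=0$. With the notation of Lemma~\ref{Le:roots}(b), the functions $\beta^\nu_l=(A^\nu_l-A^\nu_l(0))/y_\nu$ are holomorphic at $0$. Equation \eqref{eq:int} becomes
\[
y_\nu(t)+\sum_{l=1}^rI^l\big[\beta^\nu_l(t)\,y_\nu(t)\big]=M^\nu_1,
\]
where $M_1^\nu$ differs from $M^\nu$ by a polynomial. If one of the $M_1^\nu$ vanishes identically, then $t\equiv0$ near $w_0$ by Lemma~\ref{Le:asym}, and we are done.

Otherwise, let $a_\nu$ be the order of $M_1^\nu$ at $0$. By Lemma~\ref{Le:asym}, $y_\nu(t)=w^{a_\nu}Y_\nu$, where $Y_\nu\in C(\gamma)$ and $Y_\nu(0)\neq0$. Since $|t|$ is comparable to $|w|^{a_\nu/d_\nu}$ for both indices, we get $a_kd_j=a_jd_k$, and so $R(t)=Y_k^{d_j}/Y_j^{d_k}$. As $R'(0)\neq0$, this expresses $t$ as a holomorphic function of $(Y_j,Y_k)$. The equations
\[
Y_\nu=w^{-a_\nu}M_1^\nu-\sum_{l=1}^rw^{-a_\nu}I^l\big[w^{a_\nu}\beta^\nu_l(t)Y_\nu\big],\qquad\nu=j,k,
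\]
then form a system of the modified type \eqref{eq:contr}. Hence $Y_j$, $Y_k$ and $t$ extend to $\overline U$.
\end{proof}

It remains to prevent $t$ from becoming unbounded. For this we use an elementary growth estimate, in the spirit of Clunie's lemma \cite{Cl}. We write $L(s)=\log\frac2{1-s}$.

\begin{lemma}\label{Le:growth}
Let $f$ be holomorphic in the unit disc, and let $B(s)=\max_{|w|\leq s}|f|$. Suppose that $|f(0)|\leq K$ and that
\begin{equation}\label{eq:clunie}
\re f(w)\leq K\log\frac{2+B(s')}{s'-|w|}\qquad\text{whenever }\tfrac12\leq|w|<s'<1.
\end{equation}
Then $B(s)\leq CL(s)/(1-s)$ for $0\leq s<1$, where $C$ depends only on $K$.
\end{lemma}

\begin{proof}
Let $\frac12\leq s<s'<1$ and $\delta=s'-s$. The Borel--Carath\'eodory inequality on the disc of radius $(s+s')/2$ gives
\[
B(s)\leq\frac{C_1}\delta\log\frac{2+B(s')}\delta\leq\frac18B(s')+\frac{C_2}{\delta^2}.
\]
Let $b=(1+s)/2$. Iterating along the radii $b-2^{-i}(b-s)$, $i\geq0$, we obtain $B(s)\leq C_3(1-s)^{-2}$. Now insert this bound into the first inequality, with $s'=b$.
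\end{proof}

The next proposition is the central step of the paper.

\begin{proposition}\label{Pr:cont}
Let $j<k$, and let $t$ be holomorphic in an open disc $\Delta$. Suppose that
\begin{equation}\label{eq:ode}
\sum_{l=0}^r\Big(\frac d{dw}\Big)^{r-l}A^\nu_l(t)=m^\nu\quad\text{in }\Delta,\qquad\nu=j,k,
\end{equation}
where $m^j$ and $m^k$ are holomorphic near $\overline\Delta$ and neither vanishes identically in $\Delta$. Then $t$ extends holomorphically to a neighbourhood of each point of $\partial\Delta$.
\end{proposition}

\begin{proof}
Let $s\in[0,1)$ denote the distance from $w$ to the center of $\Delta$, divided by the radius. In the first two steps $\nu$ is either index, and we omit it.

\emph{Step 1: a first bound.} By \eqref{eq:A}, equation \eqref{eq:ode} can be written as
\begin{equation}\label{eq:poly}
m\,e^{t}=\mathcal P\big(t,t',\dots,t^{(r)}\big),
\end{equation}
with a polynomial $\mathcal P$. Since $m$ has finitely many zeros in $\overline\Delta$, we have $|m|\geq c(1-s)^N$ for some $c,N>0$ and all $s$ close to $1$. Cauchy's estimates then show that $t$, rescaled to the unit disc, satisfies \eqref{eq:clunie} for some $K$. Lemma~\ref{Le:growth}, followed by \eqref{eq:clunie}, gives
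\begin{equation}\label{eq:first}
|t|\leq\frac{CL(s)}{1-s},\qquad\re t\leq CL(s).
\end{equation}

\emph{Step 2: an integrable bound.} Put $u_0=A_0(t)$ and $u_l=u_{l-1}'+A_l(t)$ for $1\leq l\leq r$, so that $u_r=m$. The degrees of the polynomials $Q_l$ imply
\begin{equation}\label{eq:Al}
|A_l(t)|\leq C(1+|t|)^l\big(1+|A_0(t)|\big).
\end{equation}
Let $T(s)$ be a smooth increasing function with $1+|t|\leq T(s)$ in $\Delta$. On a radius of $\Delta$, consider
\[
W(s)=1+\sum_{l=0}^{r-1}|u_l|\,T(s)^{-l}.
\]
From $u_l'=u_{l+1}-A_{l+1}(t)$, from \eqref{eq:Al} and from the boundedness of $m$, we get $W'\leq CTW$ almost everywhere. Hence, uniformly over all radii,
\begin{equation}\label{eq:gron}
W(s)\leq C\exp\Big(C\int_0^sT\Big).
\end{equation}

We apply this twice. By \eqref{eq:first} we may first take $T=CL(s)/(1-s)$, which yields $|A_0(t)|\leq\exp(CL(s)^2)$. Since $|A_0(t)|\geq\frac12|e^{-t}|$ for large $|t|$, it follows that $\re t\geq-CL(s)^2$. Together with \eqref{eq:first}, this gives $|\re t|\leq CL(s)^2$. The gradient estimate for harmonic functions shows that $|t'|\leq CL(s)^2/(1-s)$, and therefore
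\begin{equation}\label{eq:second}
|t|\leq CL(s)^3.
\end{equation}
We may now take $T=CL(s)^3$, which is integrable, so $W$ is bounded by \eqref{eq:gron}. Thus all $A_l(t)$, and $u_0',\dots,u_{r-1}'$, are $O(L(s)^{3r})$. In particular, $u_0,\dots,u_{r-1}$ have finite limits along every radius.

\emph{Step 3: the boundary point.} Fix a point of $\partial\Delta$ and translate it to $w_0=0$. Let $\gamma$ be a short final piece of the radius of $\Delta$ which ends there. By Step 2, we can integrate the relations $u_{l-1}'=u_l-A_l(t)$ starting from $0$. This gives \eqref{eq:int} on $\gamma\setminus\{0\}$, where $M^\nu$ is holomorphic near $0$ and $(M^\nu)^{(r)}=m^\nu$. In particular $M^\nu\not\equiv0$.

Since $A_0^j(t)$ has a finite limit along $\gamma$, the cluster set of $t$ is contained in the union of $\{\infty\}$ and a level set of $A_0^j$. The cluster set is thus countable and connected, so $t$ has a limit in $\C\cup\{\infty\}$. If this limit is finite, Lemma~\ref{Le:local} provides the extension.

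Suppose that $t\to\infty$. By \eqref{eq:second}, the functions $\beta_l=A^\nu_l(t)/A^\nu_0(t)=O(|t|^l)$ are integrable on $\gamma$ near $0$. Lemma~\ref{Le:asym} gives $A_0^\nu(t)\sim M^\nu$ for both indices, and so
\[
t^{k-j}\sim\frac{A_0^k(t)}{A_0^j(t)}\sim\frac{M^k(w)}{M^j(w)}.
\]
The last quotient is meromorphic at $0$. Hence $|t|$ either stays bounded or grows like a negative power of $|w|$. The first possibility contradicts $t\to\infty$, and the second contradicts \eqref{eq:second}.
\end{proof}

\subsection{Domains with two vanishing families of moments}\label{Se:two}

\begin{proposition}\label{Pr:two}
Let $\Omega$ be the interior of a rectifiable Jordan curve $\Gamma$, and let $j<k$. If $\mu^j_n(\Omega)=\mu_n^k(\Omega)=0$ for all $n\geq1$, then $\Omega$ is a disc centered at $0$.
\end{proposition}

\begin{proof}
We let $\nu$ be either $j$ or $k$, and omit it when possible. Define
\[
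D_l(\zeta)=\frac1\pi\int_\Omega\frac\zeta{z-\zeta}\,q_l(|z|^2)\,p(|z|^2)\,e^{-|z|^2}\,dA(z),\qquad0\leq l\leq r.
\]
These functions are continuous on $\C$, holomorphic outside $\overline\Omega$, and satisfy $|D_l(\zeta)|\leq C|\zeta|$. For large $\zeta$, expand $\zeta/(z-\zeta)=-\sum_{n\geq0}z^n\zeta^{-n}$. By \eqref{eq:q} and the hypothesis,
\begin{equation}\label{eq:ext}
\sum_{l=0}^r\vartheta^{r-l}D_l=-\sum_{n\geq0}\mu_n\zeta^{-n}=-\mu_0.
\end{equation}
The equality of the two outer terms persists in the connected set $\C\setminus\overline\Omega$. Inside $\Omega$, the functions $D_l(\zeta)$ and $A_l(|\zeta|^2)$ have the same $\overline\partial$-derivative, namely $\zeta A_l'(|\zeta|^2)$. Therefore
\begin{equation}\label{eq:F}
F_l(\zeta):=A_l(|\zeta|^2)-D_l(\zeta)\quad\text{belongs to }\mathcal A(\Omega).
\end{equation}

\emph{Step 1: the origin lies in $\Omega$.} Suppose not. Then there is a rectifiable curve which tends to $0$ within $\C\setminus(\overline\Omega\cup\{0\})$. If $0\in\Gamma$, take the image of a radius under a Riemann map onto the exterior. Along this curve choose a continuous branch $w=\log\zeta$, so that $\vartheta=d/dw$ and $\re w\to-\infty$.

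Arbitrarily close to the end of the curve we can find a subarc on which $w$ runs from $a$ to $b$, with $|b-a|=1$ and $|w-a|\leq1$ throughout. Multiply \eqref{eq:ext} by $\eta(w)=(w-a)^r(b-w)^r$ and integrate by parts along the subarc. There are no boundary terms, and $|\int\eta\,dw|$ is a positive constant depending only on $r$. We obtain
\[
\mu_0\leq C\sum_{l=0}^r\int|D_l|\,|dw|\leq C\int|d\zeta|.
\]
The length of the subarc tends to $0$, which contradicts $\mu_0>0$.

Thus $0\in\Omega$. The function
\[
m=\sum_{l=0}^r\vartheta^{r-l}F_l-\mu_0
\]
is holomorphic in $\Omega$. Since $q_r=c_\nu$, it satisfies
\begin{equation}\label{eq:m0}
m(0)=A_r(0)-\mu_0=\frac1\pi\int_{\C\setminus\Omega}c_\nu(|z|^2)\,p_\nu(|z|^2)\,e^{-|z|^2}\,dA(z)>0.
\end{equation}

\emph{Step 2: $|z|^2$ extends holomorphically from $\Gamma$ to a collar.} Near a point of $\Gamma$ we use the variable $w=\log z$. By \eqref{eq:ext}, the function $\sum_lI^lD_l$ is, in an exterior one-sided neighbourhood, a polynomial $\Pi(w)$ with $\Pi^{(r)}=-\mu_0$. By continuity the same holds on $\Gamma$.

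Now let $U$ be a small interior one-sided neighbourhood, with boundary arc $\gamma$. By \eqref{eq:F}, the function $t=|z|^2$ satisfies \eqref{eq:int} on $\gamma$, with
\[
M=\sum_{l=0}^rI^lF_l+\Pi\in\mathcal A(U),\qquad M^{(r)}=m.
\]
Since $0\notin\Gamma$, Lemma~\ref{Le:local} extends $t$ to an element of $\mathcal A(U)$. The equations \eqref{eq:int} then hold in $U$, and differentiating them $r$ times gives
\begin{equation}\label{eq:theta}
\sum_{l=0}^r\vartheta^{r-l}A^\nu_l(t)=m^\nu,\qquad\nu=j,k.
\end{equation}
Let $\psi$ be a Riemann map onto $\Omega$ with $\psi(0)=0$, and put $\Omega^\rho=\psi(\{\rho<|\zeta|<1\})$. The local extensions agree on overlaps, because they have the same boundary values. For some $\rho<1$ they define a holomorphic solution $t$ of \eqref{eq:theta} in $\Omega^\rho$, which is continuous up to $\Gamma$ and equals $|z|^2$ there.

\emph{Step 3: continuation to $\Omega\setminus\{0\}$.} Let $\rho\geq0$ be minimal such that $t$ extends holomorphically to $\Omega^\rho$. Equations \eqref{eq:theta} hold throughout $\Omega^\rho$. If $\rho>0$, the inner boundary of $\Omega^\rho$ is an analytic curve in $\Omega\setminus\{0\}$. In the variable $w=\log z$, each of its points is touched by a small disc $\Delta$ contained in $\Omega^\rho$. By \eqref{eq:m0}, neither $m^j$ nor $m^k$ vanishes identically. Proposition~\ref{Pr:cont} therefore continues $t$ across the whole inner boundary, which contradicts minimality. Hence $\rho=0$.

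\emph{Step 4: the singularity at $0$ is removable.} Write $t(z)=t_1(z)+G(1/z)$, where $t_1$ is holomorphic near $0$ and $G$ is entire with $G(0)=0$. As in \eqref{eq:poly}, we have $me^t=\mathcal P(t,\vartheta t,\dots,\vartheta^rt)$, and $m(0)\neq0$. For large $\Lambda$, put $f(w)=G(\Lambda w)$. Under the substitution $z=1/(\Lambda w)$, the operator $\vartheta$ becomes $-w\,d/dw$. Cauchy's estimates thus show that $f$ satisfies \eqref{eq:clunie}, with $K$ independent of $\Lambda$. By Lemma~\ref{Le:growth}, $G$ is bounded on the disc of radius $\Lambda/2$, uniformly in $\Lambda$. So $G\equiv0$.

We have shown that $t\in\mathcal A(\Omega)$. Its boundary values $|z|^2$ are real, so $t$ is constant, and $\Gamma$ is a circle centered at $0$.
\end{proof}

\subsection{Domains with one vanishing family of moments}\label{Se:one}

We use the theorem of Crandall and Rabinowitz \cite[Theorem 1.7]{CR} in the following form. Let $\mathcal X,\mathcal Y$ be real Banach spaces, and let $\Phi$ be a smooth map from a neighbourhood of $(\sigma_0,0)\in\R\times\mathcal X$ to $\mathcal Y$, with $\Phi(\sigma,0)=0$. Suppose that the kernel of $\partial_u\Phi(\sigma_0,0)$ is spanned by $e\neq0$, and that its range has codimension one and does not contain $\partial_\sigma\partial_u\Phi(\sigma_0,0)e$. Then $\Phi$ vanishes on a continuous curve $(\sigma_\varepsilon,u_\varepsilon)$ through $(\sigma_0,0)$, with $u_\varepsilon=\varepsilon e+o(\varepsilon)$.

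\begin{proposition}\label{Pr:one}
Let $j\geq0$, let $N\geq\max(r,2)$ be an integer, and let $\sigma_0>0$ satisfy
\begin{equation}\label{eq:res}
p_j(\sigma_0)\neq0,\qquad c_{j+N}(\sigma_0)=0,\qquad c_{j+n}(\sigma_0)\neq0\ \text{ for all integers }n>N.
\end{equation}
Then there is a continuous family of convex domains $\Omega_\varepsilon$ with analytic boundary, invariant under rotation by $2\pi/N$, such that $\mu_n^j(\Omega_\varepsilon)=0$ for all $n\geq1$. The domain $\Omega_0$ is the disc $\{|z|^2<\sigma_0\}$, and $\Omega_\varepsilon$ is not a disc for $\varepsilon\neq0$.
\end{proposition}

\begin{proof}
For $0\leq i\leq r$, let $\mathcal W^i$ be the Banach algebra of Laurent series $f=\sum_{n\in N\mathbb Z}f_n\zeta^n$ with real coefficients and finite norm $\sum_n(1+|n|)^i2^{|n|}|f_n|$. Let $\mathcal X\subset\mathcal W^r$ consist of the series with only positive powers, and $\mathcal Y\subset\mathcal W^0$ of those with only negative powers. Let $P_-:\mathcal W^0\to\mathcal Y$ be the natural projection.

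For $\sigma>0$ and small $u\in\mathcal X$, put
\[
\psi(\zeta)=\sqrt\sigma\,\zeta e^{u(\zeta)},\qquad t(\zeta)=\sigma e^{u(\zeta)+u(1/\zeta)},\qquad\mathcal D=\frac1{1+\zeta u'(\zeta)}\,\zeta\frac d{d\zeta}.
\]
Then $t=|\psi|^2$ on the unit circle, and $\mathcal D$ is the operator $\vartheta$ written in the variable $\zeta$, where $z=\psi(\zeta)$. For $1\leq i\leq r$, the operator $\mathcal D$ maps $\mathcal W^i$ to $\mathcal W^{i-1}$ and depends analytically on $u$. Since the $A_l^j$ are entire with real coefficients,
\[
\Phi(\sigma,u)=P_-\sum_{l=0}^r\mathcal D^{r-l}A^j_l(t)
\]
is an analytic map into $\mathcal Y$, and $\Phi(\sigma,0)=0$.

At $u=0$ the function $t$ is constant, so the variation of $\mathcal D$ does not contribute to the derivative of $\Phi$. By \eqref{eq:q} and \eqref{eq:A},
\[
\partial_u\Phi(\sigma,0)\,\zeta^n=-\sigma e^{-\sigma}p_j(\sigma)\,c_{j+n}(\sigma)\,\zeta^{-n},\qquad n=N,2N,\dots
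\]
By \eqref{eq:q} and \eqref{eq:res}, $|c_{j+n}(\sigma_0)|$ is comparable to $n^r$ for $n>N$. Hence, at $\sigma=\sigma_0$, the kernel is spanned by $\zeta^N$, and the range consists of the elements of $\mathcal Y$ with no term in $\zeta^{-N}$. The transversality condition holds because $\sigma_0$ is a simple root of $c_{j+N}$. We obtain a curve of zeros of $\Phi$ with $u_\varepsilon=\varepsilon\zeta^N+o(\varepsilon)$.

For small $\varepsilon$, the function $u_\varepsilon$ is holomorphic and uniformly small in $|\zeta|<2$. Thus $\psi$ maps the unit disc conformally onto a domain $\Omega_\varepsilon$ whose boundary $\Gamma$ is analytic and positively curved. This domain is invariant under rotation by $2\pi/N$. If it is a disc, then it is centered at $0$ and $\psi$ is linear, so $\varepsilon=0$.

Finally, the equation $\Phi=0$ says that $m=\sum_l\vartheta^{r-l}A_l^j(|z|^2)$, with derivatives taken along $\Gamma$, extends holomorphically to $\Omega_\varepsilon$. For $n\geq1$, Green's formula and integration by parts give
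\[
-2\pi i\,\mu^j_n(\Omega_\varepsilon)=\sum_{l=0}^r(-n)^{r-l}\int_\Gamma z^nA^j_l(|z|^2)\,\frac{dz}z=\int_\Gamma z^{n-1}m(z)\,dz=0.\qedhere
\]
\end{proof}

\section{The inverse problem for Hermite windows}\label{Se:Hermite}

We now return to the time-frequency plane.

\subsection{The Laguerre connection}

Put $Z=\sqrt\pi\,(x+i\xi)$. The short-time Fourier transforms of the Hermite functions are given by
\[
\mathcal V_{h_r}h_\nu(x,\xi)=\frac{(-1)^r}{\sqrt{r!\,\nu!}}\,e^{-\pi ix\xi-|Z|^2/2}\;\overline Z^{\,\nu-r}c_\nu(|Z|^2),
\]
see \cite[Section 1.9]{Fo} or \cite[Section 2.2]{AS}. It follows that
\begin{equation}\label{eq:matrix}
\langle H^r_\Omega h_j,h_\nu\rangle=\frac1{\pi\,r!\sqrt{j!\,\nu!}}\int_{\sqrt\pi\,\Omega}Z^{\nu-j}c_\nu(|Z|^2)\,p_j(|Z|^2)\,e^{-|Z|^2}\,dA(Z).
\end{equation}
The function $h_j$ is an eigenfunction if and only if \eqref{eq:matrix} vanishes for all $\nu\neq j$. For $\nu=j+n$ with $n\geq1$, this expression is a positive multiple of $\mu_n^j(\sqrt\pi\,\Omega)$.

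\subsection{Proof of Theorem~\ref{Th:one}}

Choose an integer $\nu>2j+r+2$ which exceeds all real roots of $p_j$, and let $\sigma_0$ be the largest root of $c_\nu$. The $r$ roots of $c_\nu$ have sum $r\nu$, so $\sigma_0\geq\nu$ and $p_j(\sigma_0)\neq0$. The polynomial $n\mapsto c_{j+n}(\sigma_0)$ has degree $r$ and vanishes at $n=\nu-j$. Let $N$ be its largest integer root. Then $N>j+r+2$, and \eqref{eq:res} holds.

Take the domains of Proposition~\ref{Pr:one} and dilate them by $\pi^{-1/2}$. For these domains, \eqref{eq:matrix} vanishes for all indices greater than $j$. For an index $j-n$ with $1\leq n\leq j$, rotation by $2\pi/N$ preserves the domain and multiplies the integrand by $e^{-2\pi in/N}\neq1$, so the integral vanishes as well. Hence $h_j$ is an eigenfunction. \qed

\subsection{Proof of Theorem~\ref{Th:two}}

Let $h_j$ and $h_k$ be eigenfunctions, with $j<k$. By \eqref{eq:matrix}, the domain $\sqrt\pi\,\Omega$ satisfies the hypothesis of Proposition~\ref{Pr:two}. It is therefore a disc centered at $0$, and so is $\Omega$. \qed

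\subsection{Consequences of Theorems~\ref{Th:one} and~\ref{Th:two}}

For a centered disc, \eqref{eq:matrix} vanishes whenever $\nu\neq j$. This leads to a complete description of the possible sets of Hermite eigenfunctions.

\begin{corollary}
Let $r\geq1$ and let $\Omega$ be the interior of a rectifiable Jordan curve. The set of indices $j$ for which $h_j$ is an eigenfunction of $H^r_\Omega$ is empty, consists of one integer, or contains all integers $j\geq0$. Each of these sets occurs, and the last one occurs exactly for centered discs.
\end{corollary}

\begin{proof}
By the two theorems, only the empty set remains to be realized. Take a domain whose closure does not contain $0$. Step 1 of the proof of Proposition~\ref{Pr:two} uses a single index, and it shows that no Hermite function is an eigenfunction.
\end{proof}

\begin{remark}
For $r=1$ we have $c_\nu(t)=t-\nu$ and $p_0=1$, so \eqref{eq:res} holds with $j=0$ and $\sigma_0=N$. Thus, for every integer $N\geq2$, the centered disc of area $N$ can be deformed into non-circular convex domains for which the Gaussian remains an eigenfunction of $H^1_\Omega$. No such bifurcation occurs for $r=0$, where $c_\nu\equiv1$ has no roots.
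\end{remark}

\begin{remark}
Rectifiability was used only in Steps 1 and 2 of the proof of Proposition~\ref{Pr:two}. We do not know whether Theorem~\ref{Th:two} holds for arbitrary Jordan domains.
\end{remark}

\section{An inverse problem for local reproducing formulas}\label{Se:window}

So far the window was given and the domain was unknown. We now exchange their roles, and let $\mathbb D_R$ be the disc of radius $R$ centered at $0$.

\subsection{Local reproducing formulas}

A window $g\in L^2(\R)$, $g\neq0$, has the \emph{local reproducing property} if for every $R>0$ there is a constant $C_g(R)\neq0$ such that
\begin{equation}\label{eq:lrp}
\mathcal V_gf(z)=\frac1{C_g(R)}\int_{z+\mathbb D_R}\langle f,\pi(w)g\rangle\,\langle\pi(w)g,\pi(z)g\rangle\,dA(w)
\end{equation}
for all $f\in L^2(\R)$ and $z\in\R^2$. This formula goes back to Seip \cite{Se} for the Gaussian, and it is proved for all Hermite windows in \cite[Theorem 1]{AS}. Since $H^g_{z+\Omega}=\pi(z)H^g_\Omega\pi(z)^*$, it is equivalent to
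\begin{equation}\label{eq:self}
H^g_{\mathbb D_R}\,g=C_g(R)\,g.
\end{equation}

\subsection{The inverse problem}

The following theorem answers \cite[Section 7, (1)]{AS}. No smoothness or decay is required of the window.

\begin{theorem}\label{Th:window}
A nonzero window $g\in L^2(\R)$ has the local reproducing property if and only if $g=c\,\pi(z_0)h_r$ for some $c\in\C$, $z_0\in\R^2$ and $r\geq0$.
\end{theorem}

\begin{proof}
We may assume that $\|g\|_2=1$. If $g=c\,\pi(z_0)h_r$, then
\[
H^g_{\mathbb D_R}=H^r_{z_0+\mathbb D_R}=\pi(z_0)H^r_{\mathbb D_R}\pi(z_0)^*,
\]
and \eqref{eq:self} follows from the case of $h_r$.

Conversely, assume \eqref{eq:lrp}. Let $Xf(s)=sf(s)$ and $P=\frac1{2\pi i}\frac d{ds}$. For $w=(x,\xi)$, put
\[
\rho(w)=e^{-\pi ix\xi}\pi(w)=\exp\big(2\pi i(\xi X-xP)\big).
\]
The function $a(w)=\langle\rho(w)g,g\rangle$ is continuous, with $a(0)=1$ and $a(-w)=\overline{a(w)}$. For a Schwartz function $f$, the function $b(w)=\langle\rho(-w)f,g\rangle$ is smooth, and at the origin
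\[
\partial_xb=2\pi i\langle Pf,g\rangle,\quad\partial_\xi b=-2\pi i\langle Xf,g\rangle,\quad(\partial_x^2+\partial_\xi^2)b=-4\pi^2\langle(X^2+P^2)f,g\rangle.
\]
Formula \eqref{eq:lrp} at $z=0$ reads $C_g(R)\,b(0)=\int_{\mathbb D_R}ab\,dA$. Expanding $b$ to second order, we find, as $R\to0$,
\begin{multline*}
C_g(R)\,b(0)=b(0)\int_{\mathbb D_R}a\,dA+\partial_xb(0)\int_{\mathbb D_R}xa\,dA+\partial_\xi b(0)\int_{\mathbb D_R}\xi a\,dA\\
+\frac{\pi R^4}8\,(\partial_x^2+\partial_\xi^2)b(0)+o(R^4).
\end{multline*}
By the symmetry of $a$, the first integral is real and the other two are purely imaginary. The constant $C_g(R)=\int_{\mathbb D_R}|a|^2\,dA$ is real as well. Hence there are \emph{real} numbers $\alpha_R,\beta_R,\gamma_R$, independent of $f$, such that
\[
\langle(X^2+P^2)f,g\rangle=\lim_{R\to0}\,\langle(\alpha_RX+\beta_RP+\gamma_R)f,g\rangle
\]
for all Schwartz functions $f$.

The functionals on the right lie in a finite-dimensional real vector space, which is closed under pointwise limits. After completing squares, we obtain $z_0=(x_0,\xi_0)\in\R^2$ and $\lambda\in\R$ such that
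\[
\big\langle\big((X-x_0)^2+(P-\xi_0)^2-\lambda\big)f,g\big\rangle=0
\]
for all Schwartz functions $f$. The functions $\pi(z_0)h_\nu$ form an orthonormal basis of eigenfunctions of $(X-x_0)^2+(P-\xi_0)^2$, with the distinct eigenvalues $(2\nu+1)/(2\pi)$. Taking them for $f$, we see that $g$ is orthogonal to all but one of them.
\end{proof}

\begin{remark}
The proof uses \eqref{eq:lrp} only along a sequence of radii tending to $0$. Local reproduction on such a sequence of discs therefore implies local reproduction on all discs.
\end{remark}

\end{document}
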